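# The exact range of sparse bounds for pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $0\le\rho,\delta\le1$ and all nontrivial exponents $p,q\ge 1$, we determine exactly when every operator with symbol in $S^m_{\rho,\delta}$ satisfies a $(p,q)$ sparse bound. If $0<\rho<1$ and $\delta\le\rho$, the bound holds at the critical order even with $L^1$ averages. In particular, $S^{-n(1-\rho)}_{\rho,\delta}$ obeys the same pointwise sparse bound, and the same $A_2$ estimate, as Calderón–Zygmund operators. If $\delta>\rho$, this pointwise bound is false.

## 1. Introduction

The class $S^m_{\rho,\delta}$ consists of the smooth functions on $\mathbb R^n\times\mathbb R^n$ with $|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|}$. Put
$$T_af(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}a(x,\xi)\hat f(\xi)\,d\xi,\qquad \langle f\rangle_{p,Q}=|Q|^{-1/p}\|f\|_{L^p(Q)}.$$
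A family $\mathcal S$ of cubes is *sparse* if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\ge\frac12 3^{-n}|Q|$. We write $T\in\mathrm{Sp}(p,q)$ if there is a constant $C$ such that, for all $f,g\in C_c^\infty$, some sparse family satisfies
$$|\langle Tf,g\rangle|\le C\sum_{Q\in\mathcal S}|Q|\langle f\rangle_{p,Q}\langle g\rangle_{q,Q}.$$
The pair $(p,q)$ is the pair $(r,s')$ of [BC]. Only the range $1/p+1/q>1$ is of interest, since otherwise a chain of large cubes makes the right side infinite. Define
$$m_c=-\frac{n(1-\rho)}{\min(p,2)}+\frac{n\,(1-\max(\rho,\delta))}{\max(q',2)}.$$

### Previous results

- Beltran and Cladek [BC] proved $T_a\in\mathrm{Sp}(p,q)$ for $0<\delta\le\rho<1$ and $m<m_c$, and showed that $m\le m_c$ is necessary there. For $a\in S^{-n(1-\rho)}_{\rho,\delta}$ with $\rho>0$ and $\delta<1$, they proved pointwise sparse domination with $L^r$ averages for every $r>1$.
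- Yamamoto [Y] obtained weaker substitutes at the critical order. These are Besov-type sparse forms and, for $S^{-n(1-\rho)/2}_{\rho,\rho}$, domination by the iterated sparse sums $\sum_Q\langle f\rangle_{2,Q}\sum_{R\subset Q}1_R$.
- Beltran, Roos and Seeger [BRS] proved endpoint sparse bounds for Fourier multipliers, with $p,q>1$. They remark that their method gives $m=m_c$ for $S^m_{\rho,\delta}$ when $0<\delta\le\rho<1$ and $-n(1-\rho)/2<m<0$.
- Cao, Du and Yabuta [CDY, Theorem 1.4] reached the critical order in the bilinear analogue. They assume $\rho>0$, $\delta\le\rho$, $\delta<1$, and that all averaging exponents exceed $1$.

### Results

**Theorem 1.** *Let $0\le\rho,\delta\le1$, $1\le p,q<\infty$ and $1/p+1/q>1$. Then $T_a\in\mathrm{Sp}(p,q)$ for every $a\in S^m_{\rho,\delta}$ if and only if either $m<m_c$, or $m=m_c$ and the following three conditions hold:*

1. *$\delta<1$;*
2. *if $p=1$, then $\rho>0$;*
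3. *if $q=1$, then $\rho>0$ and $\delta\le\rho$.*

**Corollary 2.** *Let $1\le p<\infty$. The following are equivalent.*

*(a) For every $a\in S^m_{\rho,\delta}$ there is a $C$ such that each $f\in C_c^\infty$ admits a sparse family with*
$$|T_af|\le C\sum_{Q\in\mathcal S}\langle f\rangle_{p,Q}1_Q\quad\text{a.e.}$$

*(b) Either $m<-n(1-\rho)/\min(p,2)$, or equality holds and $\rho>0$, $\delta\le\rho$, $\delta<1$.*

The new content is as follows.

**Critical bounds with $L^1$ averages.** If $0<\rho<1$, $\delta\le\rho$ and $1\le r\le2$, then
$$a\in S^{-n(1-\rho)/r}_{\rho,\delta}\quad\Longrightarrow\quad T_a\in\mathrm{Sp}(1,r)\cap\mathrm{Sp}(r,1).$$
These are the vertices $v_2,v_3$ of the trapezoid in [BC], which is now closed for every $-n(1-\rho)\le m<0$. For $r=2$, Corollary 2 removes the inner sum from Yamamoto's bound. For $r=1$, the standard weighted estimate for sparse forms [BFP] gives
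$$\|T_a\|_{L^s(w)\to L^s(w)}\lesssim[w]_{A_s}^{\max(1,\,1/(s-1))},\qquad a\in S^{-n(1-\rho)}_{\rho,\delta},\quad1<s<\infty .$$

**The ranges $\delta>\rho$ and $\rho=0$.** We find the sharp order, and attain it whenever $\delta<1$ and $p,q>1$.

**Counterexamples at all remaining endpoints.** For example, the pointwise theorem of [BC] extends to $r=1$ exactly when $\delta\le\rho$.

We claim no novelty for $\rho=1>\delta$, which is Calderón–Zygmund theory. Nor do we claim it for the case $0<\rho<1$, $\delta\le\rho$, $p,q>1$, which is stated in [BRS] or is close to [BRS, CDY].

### Method

We bound $\langle T_af,g\rangle$ by a pairing of two square functions, with spatial scales $2^{-j\rho}$ and $2^{-j\delta}$ at frequency $2^j$. They are relatives of the $g_\lambda^*$ function studied by Fefferman [F] and of the square functions in [BB]. The key point is that they are of weak type $(p,p)$ even for $p=1$. We then run a stopping time on their partial sums, in the manner of Lacey [La]. A frequency cutoff in $x$, local square functions and a stopping time are also used in [CDY].

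## 2. Preliminaries

Let $M$ be the Hardy–Littlewood maximal operator and $M_pf=(M|f|^p)^{1/p}$. Put
$$\Lambda(f,g)=\int\sup_{Q\ni x}\langle f\rangle_{p,Q}\langle g\rangle_{q,Q}\,dx .$$
It is standard that
$$T\in\mathrm{Sp}(p,q)\iff|\langle Tf,g\rangle|\lesssim\Lambda(f,g).\tag{2.1}$$
Indeed, the sets $E_Q$ show that every sparse form is $\lesssim\Lambda$. Conversely, up to a constant one may restrict the supremum to one of the $3^n$ shifted dyadic grids. In that grid, take the maximal cubes with $\langle f\rangle_{p,Q}\langle g\rangle_{q,Q}>A^i$, for each $i\in\mathbb Z$. For large $A$, Hölder's inequality shows that the cubes of level $i+1$ fill at most half of each cube of level $i$. The resulting sparse form dominates $\Lambda$. Thus one may also require the cubes to be dyadic, as in [BC].

For $p<r<q'$ we have $\Lambda(f,g)\le\int M_pf\,M_qg\lesssim\|f\|_r\|g\|_{r'}$. Hence the inequality in (2.1) extends, with the same constant, to all bounded compactly supported $f,g$.

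Let $\mathcal D_k$ be the set of standard dyadic cubes of side $2^{-k}$. For a cube $Q$ with centre $c_Q$ and side $\ell(Q)$, put
$$L=2n+1,\qquad w_Q(x)=\Big(1+\frac{|x-c_Q|}{\ell(Q)}\Big)^{-L},\qquad[f]_{p,Q}=\sup_{\lambda\ge1}\lambda^{-n}\langle f\rangle_{p,\lambda Q}.$$
We have $\|f\|_{L^p(3^iS)}\le3^{2ni}|S|^{1/p}[f]_{p,S}$. Summing over the shells $3^{i+1}S\setminus3^iS$ gives, for $Q\subset S$,
$$|S|^{-1/p}\|w_Sf\|_p\lesssim[f]_{p,S},\qquad|Q|^{-1/p}\|w_Qf1_{(3S)^c}\|_p\lesssim\frac{\ell(Q)}{\ell(S)}[f]_{p,S}.\tag{2.2}$$
If $1\le\lambda\le\mu$, then $\langle f\rangle_{p,\lambda S}\le\mu^n\langle f\rangle_{p,\mu S}$, and likewise for $g$. So $[f]_{p,S}[g]_{q,S}$ is at most the integrand of $\Lambda$ at every point of $S$. Therefore
$$\sum_{S\in\mathcal S}|S|\,[f]_{p,S}[g]_{q,S}\lesssim\Lambda(f,g)\quad\text{for every sparse }\mathcal S.\tag{2.3}$$

We also use the following weighted multiplier estimate:
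$$|\partial^\alpha b|\le\ell(Q)^{|\alpha|}\text{ for }|\alpha|\le L\quad\Longrightarrow\quad\|w_Q\,b(D)h\|_2\lesssim\|w_Qh\|_2.\tag{2.4}$$
After translation, scaling and Plancherel's theorem, this says that multiplication by $b$ is bounded on the Sobolev space $H^{-L}$. That follows from Leibniz's rule on $H^L$ and duality.

Fix a smooth radial nonincreasing function $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\psi=\varphi-\varphi(2\,\cdot)\ge0$. For $j\ge1$ let $P_j=\tilde\psi(2^{-j}D)$, where $\tilde\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ is real and equals $1$ for $1/4\le|\xi|\le4$.

## 3. A square function estimate

For $0\le\sigma<1$, $1\le p\le2$ and $j\ge1$, define
$$F_j^{\sigma,p}f=2^{-jn(1/p-1/2)}\sum_{Q\in\mathcal D_{\lfloor j\sigma\rfloor}}|Q|^{-1/p}\|w_QP_jf\|_2\,1_Q .$$
For a dyadic cube $S$ with $\ell(S)\le1$, define
$$\mathfrak S_S^{\sigma,p}f=\Big(\sum_{j:\ 2^{-\lfloor j\sigma\rfloor}\le\ell(S)}(F_j^{\sigma,p}f)^2\Big)^{1/2}.$$

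**Lemma 3.** *If $1\le p\le2$ and $\ell(Q)\ge2^{-j}$, then*
$$2^{-jn(1/p-1/2)}\|w_QP_jf\|_2\lesssim\Big(\sum_{I\in\mathcal D_j}\|w_Qf\|_{L^p(I)}^2\Big)^{1/2}\le\|w_Qf\|_p .$$

*Proof.* Since $w_Q(x)\le w_Q(y)(1+2^j|x-y|)^L$, we have
$$|w_QP_jf|\lesssim\Phi_j*|w_Qf|,\qquad\Phi_j(x)=2^{jn}(1+2^j|x|)^{-n-1}.\tag{3.1}$$
On a cube $I'\in\mathcal D_j$, Hölder's inequality bounds the convolution by a constant times
$$2^{jn/p}\sum_{I\in\mathcal D_j}(1+2^j|c_I-c_{I'}|)^{-n-1}\|w_Qf\|_{L^p(I)}.$$
Young's inequality on $\ell^2(\mathbb Z^n)$ gives the first estimate. The second is the inclusion $\ell^p\subset\ell^2$. ∎

**Proposition 4.** *Suppose that $\sigma>0$ or $p>1$. Then, for all $t>0$,*
$$\big|\{x\in S:\mathfrak S_S^{\sigma,p}f(x)>t[f]_{p,S}\}\big|\lesssim t^{-p}|S|.$$

*Proof.* We drop the superscripts.

**The case $\sigma=0$, $p>1$.** The sum is empty unless $S\in\mathcal D_0$. In that case $\mathfrak S_Sf$ is constant on $S$. Put $s=n(1/p-1/2)$. By (2.2) it suffices to prove
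$$\sum_j2^{-2js}\|w_SP_jf\|_2^2\lesssim\|w_Sf\|_p^2.$$
For $p=2$, apply (2.4) to finite sums $\sum\pm\tilde\psi(2^{-j}\xi)$ and average over the signs. For $1<p<2$, use (3.1), the bound $\sum_j2^{-js}\Phi_j(x)\lesssim|x|^{s-n}$, and the Hardy–Littlewood–Sobolev inequality.

**The case $\sigma>0$.** Put $k_j=\lfloor j\sigma\rfloor$. Each integer occurs boundedly often in this sequence. Let $\mathfrak Sf=(\sum_{j\ge1}(F_jf)^2)^{1/2}$. We first prove the global estimate
$$|\{\mathfrak Sf>t\}|\lesssim t^{-p}\|f\|_p^p.\tag{3.2}$$
For $p=2$ this follows from $\|F_jf\|_2\lesssim\|P_jf\|_2$ and Plancherel's theorem.

Let $1\le p<2$. Put $\gamma=2/p-1\in(0,1]$ and $d\mu=|f|^p\,dy$. Let $I_j(y)$ be the cube of $\mathcal D_j$ containing $y$. For $Q\in\mathcal D_{k_j}$, the weight $w_Q$ is comparable to a constant on each $I\in\mathcal D_j$. Also $\|f\|_{L^p(I)}^2=\mu(I)^{1+\gamma}$. So Lemma 3 gives
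$$F_jf(x)^2\lesssim\int\frac{2^{nk_j}}{(1+2^{k_j}|x-y|)^{2L}}\Big(2^{nk_j}\mu(I_j(y))\Big)^\gamma d\mu(y).\tag{3.3}$$

Let $\{W\}$ be the maximal dyadic cubes with $\mu(W)>t^p|W|$, and let $\Omega=\bigcup3W$. Then $|\Omega|\lesssim t^{-p}\|f\|_p^p$ and $\mu(W)\le2^nt^p|W|$. Fix $y$, and integrate the integrand of (3.3) over $x\notin\Omega$. There are two possibilities.

- If $I_j(y)$ lies in no $W$, then $\mu(I_j(y))\le t^p2^{-jn}$. The integral is $\lesssim t^{p\gamma}2^{-jn(1-\sigma)\gamma}$.
- Otherwise $I_j(y)$ lies in the unique $W$ containing $y$. Then $\mu(I_j(y))\le2^nt^p|W|$ and $|x-y|\ge\ell(W)$. The integral is
$$\lesssim t^{p\gamma}\,\frac{(2^{k_j}\ell(W))^{n\gamma}}{(1+2^{k_j}\ell(W))^{2L-n}}.$$

Since $0<\sigma<1$ and $0<n\gamma<2L-n$, both bounds sum over $j$ to $O(t^{p\gamma})$, uniformly in $y$. Hence
$$\int_{\Omega^c}(\mathfrak Sf)^2\lesssim t^{2-p}\|f\|_p^p,$$
and Chebyshev's inequality gives (3.2).

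Finally, $\mathfrak S_Sf\le\mathfrak S(f1_{3S})+\mathfrak S_S(f1_{(3S)^c})$. The first term is handled by (3.2). By Lemma 3 and (2.2), on $S$ each $F_j(f1_{(3S)^c})$ occurring in the second term is $\lesssim2^{-k_j}\ell(S)^{-1}[f]_{p,S}$. So the second term is $\lesssim[f]_{p,S}$ on $S$. This proves the proposition for large $t$. For bounded $t$ it is trivial. ∎

## 4. Sufficiency in Theorem 1

Replacing $p,q$ by $\min(p,2),\min(q,2)$ strengthens the conclusion and changes neither $m_c$ nor conditions 1–3. So assume $p,q\le2$. Put $a_0=a\varphi(\xi)$ and $a_j=a\psi(2^{-j}\xi)$ for $j\ge1$.

### 4.1. The case $\max(\rho,\delta)=1$

If $\rho=1>\delta$, then $m\le m_c=0$. So $T_a$ is a Calderón–Zygmund operator [S, Ch. VII], and it lies in $\mathrm{Sp}(1,1)$ by [La, Le].

If $\delta=1$, then $m<m_c=-n(1-\rho)/p$. Write $T_{a_j}f(x)=\int K_j(x,x-y)f(y)\,dy$. The Hausdorff–Young inequality gives
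$$\|(1+2^{j\rho}|\cdot|)^LK_j(x,\cdot)\|_{p'}\lesssim2^{j(m+n/p)}.$$
By (2.2), $|T_{a_j}f|\lesssim2^{j(m-m_c)}[f]_{p,Q}$ on each $Q\in\mathcal D_{\lfloor j\rho\rfloor}$. Apply (2.3) to this disjoint family and sum in $j$.

In the remaining cases we may replace $\delta$ by $\max(\rho,\delta)$. From now on, $0\le\rho\le\delta<1$ and
$$m_c=-n(1-\rho)/p+n(1-\delta)/q'.$$

### 4.2. Reduction to square functions

For $j\ge1$ let $b_j(\cdot,\xi)=\varphi(2^{3-j}D_x)a_j(\cdot,\xi)$ and $T_j=T_{b_j}$. The symbol $b_j$ obeys the same derivative bounds as $a_j$. Its $x$-frequencies have size at most $2^{j-2}$, so $T_j=P_jT_jP_j$.

The kernel of $\varphi(D)$ has integral $1$, and all its higher moments vanish. Taylor's formula therefore gives
$$|\partial_\xi^\alpha(a_j-b_j)|\lesssim_{\alpha,N}2^{jm-j(1-\delta)N}\quad\text{for every }N.$$
Thus $T_a-\sum_{j\ge1}T_j$ has a kernel that is $O((1+|x-y|)^{-L})$. Its bilinear form is $\lesssim\sum_{S\in\mathcal D_0}[f]_{p,S}[g]_{q,S}\lesssim\Lambda(f,g)$.

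Fix $j$, and put $k=\lfloor j\rho\rfloor$ and $l=\lfloor j\delta\rfloor$. We claim that, for $R\in\mathcal D_l$ contained in $Q\in\mathcal D_k$,
$$\|T_jh\|_{L^2(R)}\lesssim2^{jm}\|w_Qh\|_2.\tag{4.1}$$
For $x\in R$, Sobolev's inequality in the variable $z$ gives
$$|T_jh(x)|^2\le\sup_{z\in R}|b_j(z,D)h(x)|^2\lesssim\sum_{|\beta|\le n}\frac1{|R|}\int_R\big|\ell(R)^{|\beta|}(\partial_z^\beta b_j)(z,D)h(x)\big|^2dz .$$
For each fixed $z$, the multiplier $2^{-jm}\ell(R)^{|\beta|}\partial_z^\beta b_j(z,\cdot)$ satisfies the hypothesis of (2.4) up to a constant. Since $w_Q\approx1$ on $R$, integrating over $x\in R$ proves (4.1).

Put $F_j=F_j^{\rho,p}f$ and $G_j=F_j^{\delta,q}g$. By (4.1),
$$\begin{aligned}|\langle T_jf,g\rangle|&\lesssim2^{jm}\sum_{Q\in\mathcal D_k}\ \sum_{R\in\mathcal D_l,\,R\subset Q}\|w_QP_jf\|_2\,\|w_RP_jg\|_2\\&=2^{jm+(j-k)n/p-(j-l)n/q'}\int F_jG_j\ \approx\ 2^{j(m-m_c)}\int F_jG_j .\end{aligned}\tag{4.2}$$

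### 4.3. The case $m<m_c$

Let $Q\in\mathcal D_k$. Lemma 3 and (2.2) give $F_j\lesssim[f]_{p,Q}$ on $Q$. They also give
$$\int_QG_j^q\lesssim\sum_{R\in\mathcal D_l,\,R\subset Q}\|w_Rg\|_q^q\lesssim\|w_Qg\|_q^q\lesssim|Q|\,[g]_{q,Q}^q .$$
By (2.3), $\int F_jG_j\lesssim\Lambda(f,g)$. Now sum (4.2) over $j$.

### 4.4. The case $m=m_c$

For $k\ge0$ and $Q\in\mathcal D_k$, define
$$A_Q^2=\sum_{j:\lfloor j\rho\rfloor=k}\langle F_j\rangle_{1,Q}^2,\qquad B_Q^2=\sum_{j:\lfloor j\rho\rfloor=k}\langle G_j\rangle_{1,Q}^2 .$$
Each $F_j$ in the first sum is constant on $Q$. By the Cauchy–Schwarz inequality,
$$\sum_j\int F_jG_j\le\sum_Q|Q|A_QB_Q.\tag{4.3}$$

We claim that there is a constant $C_1$ such that, for every dyadic $S$ with $\ell(S)\le1$, each of the sets
$$\Big\{\sum_{Q\subset S}A_Q^21_Q>C_1^2[f]_{p,S}^2\Big\},\qquad\Big\{\sum_{Q\subset S}B_Q^21_Q>C_1^2[g]_{q,S}^2\Big\}\tag{4.4}$$
has measure at most $|S|/4$.

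On $S$, the first sum equals $(\mathfrak S_S^{\rho,p}f)^2$. Proposition 4 applies because of condition 2.

If $q=1$, condition 3 gives $\delta=\rho>0$. Then the second sum equals $(\mathfrak S_S^{\rho,1}g)^2$ on $S$, and Proposition 4 applies again.

If $q>1$, integrating the estimate of Proposition 4 gives $\int_S\mathfrak S_S^{\delta,q}g\lesssim|S|[g]_{q,S}$. The second sum is at most $\sum_j(M(G_j1_S))^2$, taken over the $j$ with $2^{-\lfloor j\delta\rfloor}\le\ell(S)$. The claim now follows from the Fefferman–Stein inequality [FS],
$$\Big\|\Big(\sum_j(Mh_j)^2\Big)^{1/2}\Big\|_{L^{1,\infty}}\lesssim\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_{L^1}.$$

Call a dyadic cube $Q\subset S$ *good for $S$* if
$$\sum_{R:\,Q\subset R\subset S}A_R^2\le C_1^2[f]_{p,S}^2\quad\text{and}\quad\sum_{R:\,Q\subset R\subset S}B_R^2\le C_1^2[g]_{q,S}^2 .$$
The good cubes containing a given point form an initial segment of the dyadic chain descending from $S$. So the Cauchy–Schwarz inequality gives
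$$\sum_{Q\text{ good for }S}A_QB_Q1_Q\le C_1^2[f]_{p,S}[g]_{q,S}1_S .$$
The maximal cubes in $S$ that are not good lie in the union of the sets (4.4). Their total measure is therefore at most $|S|/2$. Call them the successors of $S$.

Let $\mathcal S$ consist of the cubes of $\mathcal D_0$ and all their iterated successors. This family is sparse. Each dyadic $Q$ with $\ell(Q)\le1$ is good for the smallest $S\in\mathcal S$ containing it. Hence
$$\sum_Q|Q|A_QB_Q\le C_1^2\sum_{S\in\mathcal S}|S|[f]_{p,S}[g]_{q,S}\lesssim\Lambda(f,g).$$
Together with (4.2) and (4.3), this proves sufficiency. ∎

## 5. Necessity in Theorem 1

We return to general $p,q,\rho,\delta$. Assume that $T_a\in\mathrm{Sp}(p,q)$ for all $a\in S^m_{\rho,\delta}$. Apply the uniform boundedness principle on this Fréchet space to the functionals $a\mapsto\langle T_af,g\rangle/\Lambda(f,g)$. It gives
$$|\langle T_af,g\rangle|\lesssim\Lambda(f,g)\quad\text{uniformly for $a$ in bounded subsets of }S^m_{\rho,\delta}.\tag{5.1}$$

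Fix an even function $\phi\in C_c^\infty(\{|x|<1/8\})$ with $\phi\ge0$ and $\int\phi=1$. Then $1/2\le\hat\phi(\xi)\le1$ for $|\xi|\le2$. Write $\phi_\tau=\tau^{-n}\phi(\cdot/\tau)$. Fix also $\eta\in C_c^\infty((-2,2)^n)$ with $\eta\ge0$ and $\eta=1$ on $[-1,1]^n$. The letter $\epsilon$ with subscripts denotes independent random signs.

We use the Rudin–Shapiro polynomials. Start with the pair $(1,1)$ of length $1$, and pass from length $D$ to length $2D$ by
$$(u,v)\mapsto(u+e^{-iDt}v,\ u-e^{-iDt}v).$$
At length $D$ one has $|u|^2+|v|^2=2D$. Normalized tensor products give a list $\mathcal U_D$ of $2^n$ polynomials
$$U(\xi)=D^{-n/2}\sum_{\nu\in\{0,\dots,D-1\}^n}\pm e^{-i\nu\cdot\xi},$$
and the average of $|U|^2$ over this list is identically $1$. By Bernstein's inequality, $|\partial^\alpha U|\lesssim D^{|\alpha|}$. Define $\phi^U$ by $\widehat{\phi^U}=U\hat\phi$. Then
$$\operatorname{supp}\phi^U\subset[-\tfrac18,D-\tfrac78]^n,\qquad\|\phi^U\|_r\approx D^{n(1/r-1/2)}.$$

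### 5.1. The condition $m\le m_c$

Given $j\ge1$, put $k=\lfloor j\rho\rfloor$ and $l=\lfloor j\max(\rho,\delta)\rfloor$. Put
$$D=\begin{cases}1,&p\le2,\\2^{j-k},&p>2,\end{cases}\qquad D'=\begin{cases}1,&q\le2,\\2^{j-l},&q>2.\end{cases}$$
By averaging, choose $U\in\mathcal U_D$ and $V\in\mathcal U_{D'}$ with $\int\psi|U|^2|V|^2\ge\int\psi$. Let
$$\Gamma=\{10\cdot2^{-k}e_1+10\cdot2^{-l}\nu:\ \nu\in\{0,\dots,2^{l-k}-1\}^n\}.$$
Define
$$f_j=\phi^U(2^j\cdot),\qquad g_j=\sum_{z\in\Gamma}\phi^V(2^j(\cdot-z)),$$
$$a_j(x,\xi)=2^{jm}(\psi\overline UV)(2^{-j}\xi)\sum_{z\in\Gamma}\eta(2^l(x-z))e^{-iz\cdot\xi}.$$
If $\delta\le\rho$, then $\Gamma$ is a single point and we omit the factor $\eta$. In either case the $a_j$ are bounded in $S^m_{\rho,\delta}$. Plancherel's theorem gives
$$\langle T_{a_j}f_j,g_j\rangle=(2\pi)^{-n}2^{jm-jn+(l-k)n}\int\psi\,\hat\phi^2|U|^2|V|^2\gtrsim2^{jm-jn+(l-k)n}.$$
Moreover,
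$$2^{kn/p}\|f_j\|_p\approx2^{-(j-k)n/\min(p,2)},\qquad2^{kn/q}\|g_j\|_q\approx2^{-(j-l)n/\min(q,2)}.\tag{5.2}$$

Suppose that $f$ is supported in $2^{-k}[-1,1]^n$ and $g$ in $\{x_1\ge9\cdot2^{-k}\}$, as $f_j$ and $g_j$ are. A cube containing $x$ and meeting both supports has side $\gtrsim2^{-k}+|x|$. Since $1/p+1/q>1$, it follows that
$$\Lambda(f,g)\lesssim2^{kn(1/p+1/q-1)}\|f\|_p\|g\|_q.\tag{5.3}$$
Now (5.1) gives
$$2^{jm}\lesssim2^{-(j-k)n/\min(p,2)+(j-l)n/\max(q',2)}\approx2^{jm_c}.$$
Hence $m\le m_c$. For the rest of this section, $m=m_c$.

### 5.2. Failure when $p=1$ and $\rho=0$

Here $k=0$ and $U=1$. Let $J$ be large and $f=\phi_{2^{-J}}$. For $1\le j\le J$, the computation above gives
$$\langle T_{a_j}f,g_j\rangle\gtrsim2^{jm+ln}\approx\|g_j\|_q.$$

If $q>1$, take $a=\sum_{j=1}^J\epsilon_ja_j$ and $g=\sum_{j=1}^J\epsilon_jg_j/\|g_j\|_q$. These symbols are bounded in $S^m_{0,\delta}$, because the $\xi$-supports have bounded overlap. By (5.1), (5.3) and Khintchine's inequality,
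$$J\lesssim\mathbb E\langle T_af,g\rangle\lesssim\mathbb E\|g\|_q\lesssim J^{1/\min(q,2)}.$$
This is false for large $J$.

If $q=1$, then $m=-n$. Take $a=e^{-10i\xi_1}\sum_{j=1}^J2^{-jn}\psi(2^{-j}\xi)$ and $g=f(\cdot-10e_1)$. Then $\langle T_af,g\rangle\gtrsim J$ while $\Lambda(f,g)\lesssim1$, contradicting (5.1).

### 5.3. Tools for the remaining cases

It remains to rule out the following two situations, when $p>1$ or $\rho>0$:

- **(I)** $\delta=1$;
- **(II)** $q=1$, $\delta<1$, and either $\delta>\rho$ or $\rho=0$.

In both, $m=-n(1-\rho)/\min(p,2)$. Distances below are in the sup norm.

Let $K\ge0$ be an integer, and let $Z\subset[0,1)^n$ lie in a translate of $2^{-K}\mathbb Z^n$. Put $Z^*=Z+2^{-K}[-\frac18,\frac18]^n$. Define a measure supported in $Z^*$ by
$$d\omega_Z=2^{-Kn}\sum_{z\in Z}\phi_{2^{-K}}(x-z)\,dx\quad\text{in case (I)}.$$
In case (II), let $\omega_Z$ instead give mass $2^{-Kn}$ to each point of $Z$. Put
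$$M^Zf(x)=\sup\{\langle f\rangle_{p,Q}:\ x\in Q,\ Q\cap Z^*\ne\emptyset\}.$$

**Lemma 5.** *Assume (5.1). Let $a$ range over a bounded subset of $S^m_{\rho,1}$, each $a$ having compact support in $\xi$. In case (II), assume also that $2^K\le(1+|\xi|)^\delta$ on $\operatorname{supp}a$. Let $f$ be bounded and supported in $[-1,2]^n$, with $\operatorname{dist}(Z,\operatorname{supp}f)\ge2^{-K-2}$. Then, uniformly in $K$ and $Z$,*
$$\Big|\int T_af\,d\omega_Z\Big|\lesssim\|f\|_p+\int_{[-4,5]^n}M^Zf.\tag{5.4}$$

*Proof.* Let $g_\tau=2^{-Kn}\sum_{z\in Z}\phi_\tau(\cdot-z)$. In case (I) take $\tau=2^{-K}$, so that $\|g_\tau\|_\infty\lesssim1$. In case (II), where $q=1$, allow any $0<\tau\le2^{-K}$.

In both cases $\|g_\tau\|_q\lesssim1$. A cube $Q$ meeting both $Z^*$ and $\operatorname{supp}f$ has side at least $2^{-K-3}$, so $\langle g_\tau\rangle_{q,Q}\lesssim1$. Thus the integrand of $\Lambda(f,g_\tau)$ is $\lesssim M^Zf$. Outside $[-4,5]^n$ it is also $\lesssim|x|^{-n(1/p+1/q)}\|f\|_p$. So $\Lambda(f,g_\tau)$ is bounded by a constant times the right side of (5.4). In case (I), the lemma now follows from (5.1).

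In case (II), define
$$a^*(x,\xi)=\sum_{z\in Z}\eta(2^{K+2}(x-z))\,a(z,\xi).$$
By the support hypothesis, these symbols are bounded in $S^m_{\rho,\delta}$. The function $T_{a^*}f$ is continuous and equals $T_af$ on $Z$. Apply (5.1) to $a^*,f,g_\tau$ and let $\tau\to0$. ∎

We next describe the symbols to which the lemma will be applied. For $Q\in\mathcal D_k$, let $y_Q$ be its lower corner, and put $\eta_Q(x)=\eta(2^k(x-y_Q))$. Then $\eta_Q\ge1_Q$.

Suppose that $0\le k\le j$ and $|k-j\rho|\le1$. Let $b$ be supported in $2^{j-1}\le|\xi|\le2^{j+1}$, with $|\partial^\alpha b|\lesssim2^{jm-k|\alpha|}$. Set
$$a[b,Q](x,\xi)=\eta_Q(x)e^{-i(x-y_Q)\cdot\xi}b(\xi),\qquad\text{so that}\quad T_{a[b,Q]}f(x)=\eta_Q(x)\,b(D)f(y_Q).$$
Each $\xi$-derivative of this symbol gains $2^{-k}$, and each $x$-derivative costs at most $2^j$. Consider finite signed sums of such symbols in which each $j$ is used with only one $k$, and each pair $(j,Q)$ occurs at most once. The supports have bounded overlap, so these sums form a bounded subset of $S^m_{\rho,1}$.

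### 5.4. Failure in cases (I) and (II) when $p>1$

Let $J$ be large, let $j$ range over $j_0<j\le j_0+J$, and put $K=\lfloor\rho(j_0+J)\rfloor$. In case (I) take $j_0=0$. In case (II) choose $j_0$ so large that $K\le\delta j_0$. This is possible because $\delta>\rho$ or $\rho=0$.

For each $j$, take $k$ and $D$ as in §5.1, and choose $U\in\mathcal U_D$ with $\int\psi|U|^2\ge\int\psi$. Put
$$b_j=2^{jm}(\psi\overline U)(2^{-j}\cdot),\qquad u_j=2^{-jm}\phi^U(2^j\cdot).$$
Let $\kappa_j$ be the convolution kernel of $b_j(D)$. Then
$$\int\kappa_j(-y)u_j(y)\,dy=(2\pi)^{-n}\int\psi\hat\phi|U|^2\gtrsim1,$$
and $\|u_j\|_p\approx2^{-kn/p}$ by (5.2). Choose $h_j$ with $|h_j|=|u_j|$ and $\kappa_j(-y)h_j(y)\ge0$ for all $y$. Then $\int\kappa_j(-y)h_j(y)\,dy\gtrsim1$.

For $s\in\{1,3\}$, let
$$Z_s=[0,1)^n\cap2^{-K}\big(\mathbb Z^n+\tfrac s4(1,\dots,1)\big),$$
and let $O_s$ be the open $2^{-K-2}$-neighbourhood of $Z_s$. The sets $O_1$ and $O_3$ are disjoint. Summing over $j$ and over the cubes $Q\in\mathcal D_{\lfloor j\rho\rfloor}$ contained in $[0,1)^n$, define
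$$a=\sum_{j,Q}\epsilon_{j,Q}\,a[b_j,Q],\qquad f^s=1_{O_s^c}\sum_{j,Q}\epsilon_{j,Q}\,h_j(\cdot-y_Q).$$
Each of these cubes satisfies $\omega_{Z_s}(Q)=|Q|$. By independence and positivity,
$$\sum_s\mathbb E\int T_af^s\,d\omega_{Z_s}\ge\sum_{j,Q}|Q|\sum_s\int_{O_s^c}\kappa_j(y_Q-y)h_j(y-y_Q)\,dy\gtrsim J .$$

On the other hand, $M^Zf\le M_pf$, and $M_p$ is of weak type $(p,p)$ with $p>1$. So the right side of (5.4) is $\lesssim\|f\|_p$. For fixed $j$, the functions $h_j(\cdot-y_Q)$ have disjoint supports, and their sum has $L^p$ norm $\approx1$. Lemma 5 and Khintchine's inequality therefore give
$$J\lesssim\sum_s\mathbb E\|f^s\|_p\lesssim J^{1/\min(p,2)}.$$
This is a contradiction for large $J$.

### 5.5. Failure in cases (I) and (II) when $p=1$ and $\rho>0$

Here $m=-n(1-\rho)$. The construction uses the logarithmic failure of the triangle inequality in $L^{1,\infty}$.

Let $H\ge32$ be an integer. Put
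$$J=2^{nH},\qquad k_i=k_0+iH\quad(0\le i<J),\qquad K=k_0+JH.$$
In case (I) take $k_0=0$. In case (II) we have $\delta>\rho$, and we choose $k_0$ so large that $K\le\delta k_0/\rho$.

For $k_0<k\le K$, put $j(k)=\lceil k/\rho\rceil$, which is strictly increasing in $k$. Let
$$\beta_k(\xi)=2^{(k-j(k))n}\psi(2^{-j(k)}\xi).$$
These multipliers are of the type considered in §5.3, and they are supported where $|\xi|\ge2^{k_0/\rho}$.

Let $\mathcal Q_i$ be the set of cubes of $\mathcal D_{k_i}$ contained in $[0,1)^n$. For $Q\in\mathcal Q_i$ and $1\le h\le H$, let $Q^h\in\mathcal D_{k_i+h}$ be the cube with lower corner $y_Q$. With $\tau=2^{-j(K)}$, define
$$a=\sum_i\sum_{Q\in\mathcal Q_i}\sum_{h=1}^H\epsilon_Q\,a[\beta_{k_i+h},Q^h],\qquad f=\frac1J\sum_i\sum_{Q\in\mathcal Q_i}\epsilon_Q|Q|\,\phi_\tau(\cdot-y_Q).$$
Since $\beta_k(D)\phi_\tau(0)\gtrsim2^{kn}$, independence gives
$$\mathbb E\,T_af\gtrsim Y:=\frac1J\sum_iY_i,\qquad Y_i=\sum_{Q\in\mathcal Q_i}\sum_{h=1}^H2^{nh}1_{Q^h}.$$

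On $[0,1)^n$, the function $Y_i$ depends only on the binary digits of the coordinates in places $k_i+1,\dots,k_i+H$. So the $Y_i$ are independent with respect to Lebesgue measure. Each has mean $H$ and satisfies $0\le Y_i\le2J$. Thus $Y$ has mean $H$ and variance at most $2H$. By Chebyshev's inequality,
$$|\{x\in[0,1)^n:Y(x)<H/2\}|\le8/H\le1/4.$$

Let $f_+$ be $f$ with all signs equal to $+1$. Then $|f|\le f_+$ and $\|f_+\|_1=1$. For a suitable dimensional constant $C_n$, the set
$$E=\{x\in[0,1)^n:\ Y(x)\ge H/2,\ Mf_+(x)\le C_n\}$$
has measure at least $1/2$. Let $Z$ be the set of centres of the cubes of $\mathcal D_K$ that meet $E$. This set does not depend on the signs. Since $Y$ is constant on each cube of $\mathcal D_K$,
$$\mathbb E\int T_af\,d\omega_Z\gtrsim\int Y\,d\omega_Z\ge H/4 .$$

The support of $f$ lies within distance $2^{-K-3}$ of $2^{-K}\mathbb Z^n$, so Lemma 5 applies. A cube $R$ meeting both $Z^*$ and $\operatorname{supp}f$ has side at least $2^{-K-3}$. Hence $17R$ meets $E$, and $\langle f\rangle_{1,R}\le17^nC_n$. Thus $M^Zf\lesssim1$, and (5.4) gives $H\lesssim1$. This is false for large $H$.

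The proof of Theorem 1 is complete. ∎

## 6. Proof of Corollary 2

Statement (b) is the condition of Theorem 1 with $q=1$, and (a) implies $T_a\in\mathrm{Sp}(p,1)$. It remains to show that a linear operator $T\in\mathrm{Sp}(p,1)$ satisfies the pointwise bound. An implication of this kind is due to Laukkarinen and Lorist [LL]. We include a direct proof.

Lerner's theorem [Le] gives the pointwise bound provided that both $T$ and
$$\mathcal M_Tf(x)=\sup_{Q\ni x}\|T(f1_{(3Q)^c})\|_{L^\infty(Q)}$$
are of weak type $(p,p)$. By density and Fatou's lemma, it suffices to check this for bounded compactly supported $f$.

Fix $t>0$ and $p<r<\infty$. Put $\Omega=\{M_pf>t\}$ and $u=\min(t,M_pf)$. The weak type of $M_p$ gives $|\Omega|\lesssim t^{-p}\|f\|_p^p$ and $\|u\|_r^r\lesssim t^{r-p}\|f\|_p^p$. By Hölder's inequality, any bounded set $E$ with
$$t|E|\lesssim\int u\,M1_E\tag{6.1}$$
therefore satisfies $|E|\lesssim t^{-p}\|f\|_p^p$.

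If $E$ is a bounded subset of $\{|Tf|>t\}\setminus\Omega$, then (2.1) with $g=1_E\,Tf/|Tf|$ gives (6.1). So $T$ is of weak type $(p,p)$.

Now let $X$ be a compact subset of $\{\mathcal M_Tf>t\}\setminus\Omega$. Vitali's lemma gives finitely many cubes $Q_i$ with the following properties:

- the cubes $3Q_i$ are disjoint, and each $Q_i$ meets $\Omega^c$;
- $|X|\lesssim|E|$, where $E=\bigcup Q_i$;
- there are bounded $g_i$ supported in $Q_i$ with $\|g_i\|_1=|Q_i|$ and $\langle T(f1_{(3Q_i)^c}),g_i\rangle\ge t|Q_i|$.

Put
$$\tilde f=f\Big(1-\sum_i\epsilon_i1_{3Q_i}\Big),\qquad\tilde g=\sum_i(1+\epsilon_i)g_i .$$
Then $\mathbb E\langle T\tilde f,\tilde g\rangle=\sum_i\langle T(f1_{(3Q_i)^c}),g_i\rangle\ge t|E|$.

Only the indices with $\epsilon_i=1$ contribute to $\tilde g$, and for these $\tilde f=0$ on $3Q_i$. Let $R$ be a cube on which neither $\tilde f$ nor $\tilde g$ vanishes identically. Then $R$ meets at least one such $Q_i$, and every such $Q_i$ meeting $R$ lies in $3R$. Consequently
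$$\langle\tilde f\rangle_{p,R}\lesssim\langle f\rangle_{p,3R}\le\inf_Ru,\qquad\langle\tilde g\rangle_{1,R}\lesssim\langle1_E\rangle_{1,3R}\le\inf_RM1_E .$$
So (2.1) again gives (6.1), and $\mathcal M_T$ is of weak type $(p,p)$. ∎
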